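\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bp}{\boxplus}
\newcommand{\rep}[1]{^{\boxplus #1}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator*{\bigbp}{\boxplus}
\title[The parity bound for frustrated hypercubes]{Sharpness of the parity
bound for fully frustrated hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Let $F_n$ be the least number of negative edges in a signing of the
$n$-cube that makes all squares negative. A parity argument gives
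\[
 F_n\ge L_n=\Bigl(n-\frac{n+r^2-1}{2r}\Bigr)2^{n-2},
\]
where $r$ is the integer nearest to $\sqrt n$ with $r\not\equiv n\pmod2$.
We prove that if $n$ is not a square, then $F_n=L_n$ exactly when $L_n$
is an integer. This completes the list of dimensions in which the bound
is attained.

We also prove that $F_n\le L_n+2^{n^{0.99}}$ for every sufficiently large
$n$. The previous error term was $O(2^n/\sqrt n)$. Both results carry over
to the largest color class in an edge two-coloring of the cube without
monochromatic squares.
\end{abstract}
\maketitle

\section{Introduction}
How few edges of the $n$-cube $Q_n$ can meet every square an odd number
of times? Removing such a set destroys all squares, so the question
bears on the problem of Erd\H{o}s~\cite{Erdos} about the largest
square-free subgraph of $Q_n$. If the chosen edges are signed $-1$ and
the others $+1$, every square has negative sign product, and the signing
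is called \emph{fully frustrated}. Any two such signings are related by
\emph{switching}, that is, by reversing all signs across a cut. The least
number $F_n$ of negative edges is their \emph{frustration index}.

A theorem of Bialostocki~\cite{Bialostocki} implies
$F_n\ge(n-\sqrt n)2^{n-2}$. Equality holds at powers of four, by a
construction of Brass, Harborth and Nienborg~\cite{BHN}; see also
Laplante et al.~\cite{LNSW}. The bound can be sharpened by using the
parity of the signed degrees, an idea that goes back to Derrida, Pomeau,
Toulouse and Vannimenus~\cite{DPTV}. Throughout the paper, $r$ is the
integer determined by
\[
 \sqrt n-1<r\le\sqrt n+1,\qquad r\not\equiv n\pmod2.
\]
The resulting \emph{parity bound} is
\begin{equation}\label{eq:parity}
 F_n\ge L_n:=\Bigl(n-\frac{n+r^2-1}{2r}\Bigr)2^{n-2}
 =\Bigl(n-\sqrt n+\frac{1-(\sqrt n-r)^2}{2r}\Bigr)2^{n-2}.
\end{equation}
For the values of $F_n$ up to dimension nine,
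see~\cite{DPTV,MPR,Minamoto,Wang}.

Wang~\cite[Theorem~1.1]{Wang} recently proved that $F_n=L_n$ when
$n=r^2+1$, and in six further dimensions for each $r$ divisible by four.
Among square dimensions, equality occurs only at the powers of
four~\cite[Proposition~5.4]{Wang}. Our first theorem decides all
remaining cases. Away from the squares, the only obstruction is that
$F_n$ must be an integer.

\begin{theorem}\label{thm:exact}
If $n$ is not a square, the following are equivalent:
\begin{enumerate}
\item[(a)] $F_n=L_n$;
\item[(b)] $L_n$ is an integer;
\item[(c)] the odd part of $r$ divides $n-1$.
\end{enumerate}
Explicitly, if $r=2^k\rho$ with $\rho$ odd and $j$ is an integer with
$|j|<2^k$, then
\begin{equation}\label{eq:exact}
 F_n=(n-r-j/2^k)\,2^{n-2},\qquad n=r^2+1+2j\rho.
\end{equation}
\end{theorem}
The families in~\cite{Wang} are those with $j=0$, or with $k\ge2$ and
$4j/2^k$ an integer. The first new value is $F_{31}=51\cdot2^{28}$.
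Taking $\rho=1$ gives $F_n$ for every odd $n$ strictly between
$(2^k-1)^2$ and $(2^k+1)^2$.

For general $n$, the best known estimate is
$F_n=(n-\sqrt n+O(n^{-1/2}))2^{n-2}$, from~\cite[Theorem~1.2]{Wang}.
It says that $F_n-L_n=O(2^n/\sqrt n)$, an error as large as the parity
correction in \eqref{eq:parity}. Our second theorem shows that the
difference is subexponential, whatever the arithmetic of $n$.

\begin{theorem}\label{thm:all}
For every sufficiently large $n$,
\[
 L_n\le F_n\le L_n+2^{n^{0.99}}.
\]
\end{theorem}

Let $B_n$ be the maximum size of a color class over all two-colorings of
the edges of $Q_n$ without a monochromatic square. The positive edges of
a fully frustrated signing form such a class. In the other direction, an
edge set that meets every square and contains none has at least $L_n$
edges~\cite[Proposition~6.1]{Wang}. Thus
$n2^{n-1}-F_n\le B_n\le n2^{n-1}-L_n$, and we obtain the following.

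\begin{corollary}\label{cor:colors}
As $n\to\infty$,
\[
 B_n=\Bigl(n+\frac{n+r^2-1}{2r}\Bigr)2^{n-2}-O\bigl(2^{n^{0.99}}\bigr).
\]
The error term vanishes in all the dimensions of \eqref{eq:exact}.
\end{corollary}

We build on two ideas of Wang~\cite{Wang}: lifting signings from weighted
cubes, and changing one weight by $1$ in a weighted cube of constant
signed degree. Our extension of the lifting uses signed versions of
equitable partitions. Condition (c) is accordingly an analog of the
divisibility condition for perfect two-colorings of the unsigned cube,
studied by Fon-Der-Flaass~\cite{FDF}. Theorem~\ref{thm:all} is proved by
an almost perfect tiling of the cube. The idea of solving a tiling
problem modulo an integer, and realizing the solution with extra
dimensions, comes from Gruslys, Leader and Tan~\cite{GLT}; see
also~\cite{GL}. Our tiles must respect the signing, which requires
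different constructions.

Section~\ref{sec:systems} extends the lifting, and
Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}.
Section~\ref{sec:tiling} constructs the tilings, which we apply in
Section~\ref{sec:all} to prove Theorem~\ref{thm:all}.
Section~\ref{sec:remarks} describes what is left open.

\section{Systems and copies}\label{sec:systems}
Let $A_c$ be the signed adjacency matrix of a fully frustrated $Q_c$, so
that $A_c^2=cI$, and let $\delta$ be the indicator of a vertex. The
vectors $\delta$ and $A_c\delta$ have entries $0,\pm1$, have disjoint
supports, and span an invariant plane. The matrix of $A_c$ in this basis
is not that of a weighted cube when $c>1$. We shall work with a class of
matrices that includes both kinds.

A \emph{system} is a real matrix $M$ indexed by a finite set $V(M)$ of
vertices, each declared even or odd, such that
\[
 MP=-PM,\qquad M^2=\nu(M)I.
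\]
Here $P=P_M$ is the diagonal matrix with entry $1$ at even vertices and
$-1$ at odd vertices, and the number $\nu(M)$ is the \emph{norm}.
We identify a vertex with its basis vector. The \emph{sum} of two systems is
\[
 M\bp N=M\otimes I+P_M\otimes N,\qquad P_{M\bp N}=P_M\otimes P_N.
\]
Norms add under this operation. It is associative, and it is commutative
up to the signed permutation $u\otimes v\mapsto\pm v\otimes u$, with the
minus sign when $u$ and $v$ are both odd. We reorder summands freely and
write $M\rep k$ for a $k$-fold sum.

The system $[b,c]$ has an even vertex $p$ and an odd vertex $q$, and acts by
$p\mapsto bq$, $q\mapsto cp$. Its norm is $bc$. We write $(a)=[a,a]$, with
vertices called $0$ and $1$, and $(w_1,\dots,w_d)=(w_1)\bp\dots\bp(w_d)$.
This is the weighted cube of~\cite{Wang}. In particular $(1)\rep n$ is a
fully frustrated signing of the $n$-cube, which we also denote by $Q_n$.
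The system $Q_0$ is the zero matrix on one vertex. The \emph{local field}
of a Boolean function $f\colon V(M)\to\{-1,1\}$ at $v$ is $f(v)(Mf)(v)$.
On $Q_n$ it is the signed degree of $v$ after switching by $f$.

A \emph{copy} of $M$ in $M'$ is a linear map
$T\colon\mathbb R^{V(M)}\to\mathbb R^{V(M')}$ such that
\[
 M'T=TM,\qquad P_{M'}T=\pm TP_M,
\]
and the vectors $Tv$, for $v\in V(M)$, have entries $0,\pm1$ and disjoint
supports. The union of these supports is the \emph{support} of the copy.
Its \emph{vertex map} sends the support of $Tv$ to $v$. The copy is
\emph{full} if its support is $V(M')$. We write
\[
 M\preceq M'
\]
if $V(M')$ can be partitioned into supports of copies of $M$. For example,
every ball of radius one in $Q_c$ supports a copy of $[1,c]$, so the
Hamming code gives $[1,m-1]\preceq Q_{m-1}$ when $m$ is a power of two.
Exchanging the two vertices gives $[b,c]\preceq[c,b]$. Since
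$(0)\preceq Q_0\preceq(0)$, zero weights may be inserted or deleted.

Copies can be composed. If $T_1,T_2$ are copies of $M_1,M_2$ in
$M_1',M_2'$, then $M_1\bp M_2$ has a copy in $M_1'\bp M_2'$ with the product
vertex map. It is $T_1\otimes T_2$ if $T_1$ preserves parity and
$T_1\otimes T_2P_{M_2}$ otherwise. Thus $\preceq$ is transitive and is
compatible with sums and with scaling. If $T_1,T_2,\dots$ are copies of
$M$ with disjoint supports and $f$ is Boolean, then $\sum_jT_jf$ is
Boolean on the union of the supports, and its local fields there are
among those of $f$.

In this language, Lemma~2.1 and Theorem~2.2 of~\cite{Wang} give the
following.

\begin{theorem}[Wang]\label{thm:lifting}
For $b>0$ we have $(2b)\preceq(b,b,b,b)$, and for $a>b>0$ we have
$(a+b,a-b)\preceq(a,a,b,b)$. If $w_1,\dots,w_d$ are positive integers
whose gcd is $2^k$ for some $k\ge0$, then
$(w_1,\dots,w_d)\preceq Q_{w_1^2+\dots+w_d^2}$.
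\end{theorem}

We need one more operation. The \emph{double} of $M$ is the operator
\[
 M^\#=(I+\ii P)M\quad\text{on }\mathbb C^{V(M)},
\]
viewed as a real system. It has two vertices $v$ and $\ii v$ \emph{over}
each $v\in V(M)$, both with the parity of $v$. Its norm is $2\nu(M)$.
The system $(1)^\#$ is a negative square, so we identify it with $(1,1)$.
A copy of $M$ in $M'$ gives a copy of $M^\#$ in $M'^\#$ over the same
vertex map: extend it linearly if it preserves parity, and
conjugate-linearly otherwise. The first part of the next lemma is a form
of the familiar quotient of a signed cube by a doubly even
code~\cite{Doran}.

\begin{lemma}\label{lem:double}
Let $M$ and $N$ be systems.
\begin{enumerate}
\item[(a)] There is a full copy of $(M\bp N)^\#$ in $M^\#\bp N^\#$ whose
vertex map preserves the underlying point of $V(M)\times V(N)$.
In particular, $Q_d^\#\preceq Q_{2d}$.
\item[(b)] There is a full copy of $M^\#\bp(2)$ in $(M\bp(1,1))^\#$ whose
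vertex map preserves the underlying point of $V(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $C=M^\#\otimes I+P_M\otimes N^\#$, with the tensor product taken over
$\mathbb C$. Let $g$ multiply by $-\ii$ at pairs of odd vertices and by $1$
at all other pairs. Since $-\ii(1+\ii)=1-\ii$, a comparison at each of the
four pairs of parities gives $Cg=g(M\bp N)^\#$. As a real matrix, $g$ is
a signed permutation, so we may replace $(M\bp N)^\#$ by $C$.

For (a), consider the map $z\mapsto z\otimes1-\ii z\otimes\ii$ from
$\mathbb C$ to $\mathbb C\otimes_{\mathbb R}\mathbb C$. It turns
multiplication by $\ii$ into multiplication by $\ii$ in either factor,
and each of the four coordinates of the image is $\pm\operatorname{Re}z$
or $\pm\operatorname{Im}z$. Applying it at every point of
$V(M)\times V(N)$ gives the copy.

For (b), let $N=(1,1)$ and put $\xi_0=00+\ii\,11$ and $\xi_1=01-\ii\,10$.
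Then $N^\#\xi_0=2\xi_1$ and $N^\#\xi_1=2\xi_0$. Hence
$f\otimes j\mapsto f\otimes\xi_j$ is a full copy of $M^\#\bp(2)$ in $C$.
\end{proof}

\begin{lemma}\label{lem:identities}
Let $b,c>0$ and $0\le a<x$.
\begin{enumerate}
\item[(a)] There is a full copy of $(x)$ in $(a)\bp[x-a,x+a]$.
\item[(b)] We have $[b,b+2c]\preceq(b)\bp[b,c]^\#$.
\item[(c)] There is a full copy of $(a+1,1)$ in $(a)\bp[1,a+1]^\#$.
\item[(d)] There is a copy of $[c,b+c]$ in $(c)\bp[b,c]$ given by
$p\mapsto0q$ and $q\mapsto1q+0p$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each case the two systems have the same nonzero norm, so it is enough
to check $M'T=TM$ on the vertices of one parity. In (a), the larger
system sends $0p+1q$ to $x(0q-1p)$. In (b), it acts by
\[
 0p\longmapsto b\bigl(1p+(1-\ii)\,0q\bigr),\qquad
 \ii\,1p\longmapsto b\bigl(\ii\,0p-(1+\ii)\,1q\bigr).
\]
These formulas give two copies whose supports partition the eight
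vertices. In (c), for every $z\in\mathbb C$,
\[
 z(0p+1q)\longmapsto(a+1-\ii)\,z\,(0q-\ii\,1p).
\]
Up to the signs of two basis vectors, multiplication by $a+1-\ii$ is the
map from the even to the odd vertices of $(a+1,1)$. In (d), we have
$0q\mapsto c(1q+0p)$.
\end{proof}

\section{Exact values from two-vertex systems}\label{sec:exact}
Suppose that a Boolean function $f$ on $Q_n$ has local field $h$, and that
switching by $f$ leaves $k$ negative edges. Then $\sum_vh(v)=n2^n-4k$ and
$\sum_vh(v)^2=\|A_nf\|^2=n2^n$. These two identities give
\begin{equation}\label{eq:defect}
 k-L_n=\frac1{8r}\sum_v\bigl((h(v)-r)^2-1\bigr).
\end{equation}
Each $h(v)-r$ is odd, and \eqref{eq:parity} follows as
in~\cite{DPTV,Wang}. Our task is to make the local field equal to $r\pm1$.

The length-seven Hamming code is used in~\cite[Lemma~3.2]{Wang} to place a
weight $3$ in a cube of constant field $4$. The following proposition
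places any weight $a\le2^k$ in a cube of constant field $2^k$.

\begin{proposition}\label{prop:dyadic}
If $b,c$ are positive integers and $b+c$ is a power of two, then
$[b,c]\preceq Q_{bc}$. Consequently, for all integers $0\le a\le2^k$,
\begin{equation}\label{eq:prescribed}
 (2^k)\preceq(a)\bp Q_{4^k-a^2}.
\end{equation}
\end{proposition}
\begin{proof}
We use induction on $b+c$. If $b=c$, Theorem~\ref{thm:lifting} applies.
Otherwise we may assume that $b<c$ and write $c=b+2c'$. Then $b+c'$ is
half of $b+c$, and
\[
 [b,c]\preceq(b)\bp[b,c']^\#\preceq(b)\bp Q_{bc'}^\#
 \preceq(b)\bp Q_{2bc'}\preceq Q_{bc}.
\]
The four steps use Lemma~\ref{lem:identities}(b), the induction
hypothesis, Lemma~\ref{lem:double}(a) and Theorem~\ref{thm:lifting}.
For $a<2^k$, \eqref{eq:prescribed} now follows from
Lemma~\ref{lem:identities}(a). For $a=2^k$ it is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
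Write $r=2^k\rho$ with $\rho$ odd, and $n=r^2+1+2a$. Here $a$ is an
integer, and $|a|<r$ because $n$ is not a square. We have
$L_n=(n-r-a/r)2^{n-2}$. Clearly (a) implies (b). If (b) holds, then
$\rho\mid a$, which is equivalent to (c).

Assume (c), so that $a=j\rho$ with $|j|<2^k$. Scaling
\eqref{eq:prescribed} by $\rho$ gives
\[
 (r)\preceq(|j|\rho)\bp(\rho)\rep{(4^k-j^2)}.
\]
The constant function on $(r)$ therefore gives a Boolean function with
constant field $r$ on the right-hand side. Replace the first weight by
$|j|\rho+1$ if $j\ge0$ and by $|j|\rho-1$ if $j<0$. This adds a signed
permutation matrix to the operator, so every field becomes $r\pm1$.
The norm becomes $r^2+2j\rho+1=n$. At least one weight $\rho$ remains, so
the weights now have gcd one. Delete the first weight if it is zero, and
apply Theorem~\ref{thm:lifting}. We obtain a Boolean function on $Q_n$
with all fields $r\pm1$, and \eqref{eq:defect} gives $F_n=L_n$.
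\end{proof}

\section{Switches and tilings}\label{sec:tiling}
Parts (a) and (b) of Lemma~\ref{lem:identities} allow us to lower any
weight $x\ge2$ by one:
\begin{equation}\label{eq:lower}
 (x)\preceq(x-1)\bp[1,2x-1]\preceq(x-1)\bp(1)\bp[1,x-1]^\#.
\end{equation}
The new weight $1$ takes care of the gcd condition in
Theorem~\ref{thm:lifting}. The difficulty moves to the last summand, whose
copies in a cube have size divisible by $x$. In this section we cover
almost all of a cube by copies of $[1,x-1]^\#\bp J$, where the extra
summand $J$ may vary and will be disposed of later.

\subsection{Pieces and switches}
Fix an integer $x\ge2$ and a power of two $Y\ge32$. All implied constants
are absolute. A system is \emph{small} if it is a sum, possibly empty, of
systems of the forms
\[
 [1,2]^\#\qquad\text{and}\qquad
 [b,c]\quad(b,c\in\mathbb Z,\ \ 0<b,c<Y,\ \ b\equiv c\bmod2).
\]
In particular every $Q_d$ is small.

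An \emph{$M$-piece} is a subset $S$ of some $Q_d$, partitioned into
supports of copies of systems $M\bp J$ with $J$ small. The vertex maps of
these copies give a map $S\to V(M)$. The preimages of the even and of the
odd vertices of $M$ are the two \emph{classes} of $S$. A $Q_0$-piece is
called simply a \emph{piece}. It is \emph{proper} if its complement is
also a piece. A $[1,x-1]^\#$-piece is called \emph{good}. The following
rules are immediate from Section~\ref{sec:systems}.
\begin{itemize}
\item A disjoint union of $M$-pieces is an $M$-piece. The product of an
$M$-piece and an $N$-piece, on disjoint sets of coordinates, is an
$(M\bp N)$-piece.
\item If $N$ is small, an $(M\bp N)$-piece is an $M$-piece.
\item In an $M$-piece, the preimage of the support of a copy of $N$ in $M$
is an $N$-piece. If the copy is full, the classes are unchanged up to order.
\end{itemize}
A set that is described in some factors of a product of cubes is understood
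to be unrestricted in the other factors.

Let $E$ be $(w)$ or $(1)^\#$. In a product of $c$ $E$-pieces, the
\emph{state} of a vertex is the vector in $\mathbb F_2^c$ that lists the
classes of its components. The \emph{star} at a state $\chi$ consists of
the vertices whose state is at distance at most one from $\chi$. A ball in
$Q_c$ supports a copy of $[1,c]$. After scaling, or after doubling and
applying Lemma~\ref{lem:double}(a), this shows that the star is a
$[w,cw]$-piece or a $[1,c]^\#$-piece, respectively. One of its classes
is the set of vertices in state $\chi$. If one factor is an
$(E\bp M)$-piece, with its state read from $E$, the summand $M$ and the map
to $V(M)$ carry over to the star.

A \emph{switch of weight $w$} is a cube partitioned into two pieces that
are the classes of a $(w)$-piece and also the classes of a $(1)^\#$-piece.
Thus a switch can take part in stars of either kind. It can also be
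\emph{frozen} in one state, and then it contributes only a small summand.

\begin{lemma}\label{lem:switch}
For every even $w$ with $0<w<Y$ there is a switch of weight $w$ and
dimension $w^2+7$.
\end{lemma}
\begin{proof}
Split $Q_4$ into two rows, each indexed by $\mathbb Z/8$:
\[
\begin{array}{cccccccc}
0000&1000&1100&1110&1111&0111&0011&0001\\
1001&0100&1010&1101&0110&1011&0101&0010
\end{array}
\]
The rows are the level sets of the function of Ambainis~\cite{Ambainis},
which also appears in~\cite{LNSW,Wang}. If $\tau$ is the cyclic shift, then
\[
 \begin{pmatrix}\tau+\tau^{-1}&\tau-\tau^{-1}\\
 \tau^{-1}-\tau&\tau^3+\tau^{-3}\end{pmatrix}
\]
is a signed adjacency matrix of $Q_4$. Its square is $4I$, so it is fully
frustrated and differs from $A_4$ only by switching. We restrict it to
three subspaces.

Where $\tau^2=1$, the matrix is $\operatorname{diag}(2\tau,2\tau)$. Hence
each row supports a copy of $(2)$. Where $\tau^2=-1$, its diagonal blocks
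vanish and the other two are $\pm2\tau$. Hence $Q_4$ is also partitioned
by two copies of $(2)$ whose vertex maps send the first row to $0$ and the
second to $1$.

Where $\tau^4=-1$, identify the functions on a row with
$\mathbb C\oplus\mathbb C\tau$, taking $\ii=\tau^2$. The operator
$\sigma=\tau+\tau^{-1}$ is then $(1)^\#$, and the matrix is
$\sigma\left(\begin{smallmatrix}1&\ii\\-\ii&-1\end{smallmatrix}\right)$.
Multiplying the second component by $\ii$ changes this to
$\sigma\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$.
This is a full copy of $(1,1)^\#$ in which the first bit records the row.
Add a summand $Q_2=(1)^\#$ and apply both parts of
Lemma~\ref{lem:double}. We find that $Q_6$ is a $(1)^\#$-piece whose
classes are given by the rows. These classes are pieces, by the first
restriction.

By Theorem~\ref{thm:lifting}, $\frac w2Q_4\bp(1)\preceq Q_{w^2+1}$.
The first two restrictions, scaled by $w/2$, therefore make $Q_{w^2+1}$ a
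$(w)$-piece whose classes are pieces. Partition $Q_{w^2+1}\times Q_6$
according to the sum of the two states modulo two. Each of the systems
$(w)$ and $(1)^\#$ has a parity-reversing full copy in itself. Freezing
either factor, in each of its two states, thus gives the two required
structures.
\end{proof}

A \emph{register} is a product of switches of weight $2$, indexed by some
nonzero elements $g$ of a group $G=\mathbb F_2^l$, called its
\emph{shifts}. A vertex in state $\chi$ has \emph{address}
$\sum_g\chi_gg$. For $Z\subseteq G$, we write $S\times Z$ for the product
of $S$ with the set of register vertices whose address is in $Z$. If $S$ is
an $M$-piece, so is $S\times Z$, as we see by freezing all the switches.

\begin{lemma}\label{lem:register}
Let $S$ be a piece, and let $Z$ be a set of $x$ addresses, any two of which
differ by a shift. Then $S\times Z$ is good.
\end{lemma}
\begin{proof}
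Fix $z\in Z$. For each state $\chi$ of address $z$, form the star at $\chi$
in the $x-1$ switches indexed by $z+z'$, $z'\in Z\setminus\{z\}$, viewed
as $(1)^\#$-pieces. Freeze the other switches as in $\chi$. Each resulting
set is good, and every state with address in $Z$ belongs to exactly one of
them. Now take the product with $S$.
\end{proof}

\subsection{Moving a Hamming ball}
We keep track of pieces modulo good sets, in the spirit of the tile
homology of Conway and Lagarias~\cite{CL}. A \emph{dissection} of a cube
$\Omega$ is a partition into nonempty pieces $S_1,\dots,S_k$ and one good
set, which may be empty. Let $x'$ be the odd part of $x$. To the dissection
we attach the \emph{relation}
\[
 \cl{S_1}+\dots+\cl{S_k}-\cl\Omega
\]
in the free $\mathbb Z/x'$-module with a generator $\cl S$ for each nonempty
piece $S\subseteq\Omega$. We put $\cl\varnothing=0$. Division by $2$ is
allowed in this module. An equation \emph{has length at most $p$} if the
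difference of its two sides is a linear combination of at most $p$
relations. All equations between symbols below are meant in this sense.
If a proper piece $S$ is partitioned into pieces $S_i$ and a good set, then
$\cl S=\sum\cl{S_i}$ has length at most two.

Take $\Omega=\Omega_0\times R$, where $\Omega_0$ is a cube and $R$ is a
register with $32x\le|G|<64x$ in which every nonzero element of $G$ is a
shift.

\begin{lemma}\label{lem:halving}
The following equations have length $O(\log x)$.
\begin{enumerate}
\item[(a)] $\cl{S\times Z}=|Z|\,\cl S/|G|$, for every proper piece
$S\subseteq\Omega_0$ and every $Z\subseteq G$.
\item[(b)] $2\cl W=\cl{H_1}+\dots+\cl{H_t}$, whenever $t\le4$, the proper
pieces $H_i\subseteq\Omega_0$ are $(1)^\#$-pieces, and the proper piece $W$
is the disjoint union of sets $W_i$ with $W_i$ a class of $H_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Two sets of $j\le x$ addresses can be completed to sets of size $x$ by
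adding the same set to both. By Lemma~\ref{lem:register}, the corresponding
symbols are equal, with bounded length. Their common value $t_j$
satisfies $t_{j+j'}=t_j+t_{j'}$ for $j+j'\le x$. Binary expansion gives
$t_j=jt_1$ with length $O(\log x)$. Any $Z$, including $G$, splits into at
most $64$ sets of size at most $x$, and (a) follows.

(b) In a subgroup $G_0$ of index $8$, choose distinct addresses
$z_1,z_2,c_1,\dots,c_t$ and, avoiding these, disjoint sets $Z_1,\dots,Z_t$
of size $x-2$. Put $Z_i^+=Z_i\cup\{z_1,z_2\}$. Choose $g_1,\dots,g_t$ in
distinct nonzero cosets of $G_0$. We claim that the sets
\[
 (H_i\times\{c_i\})\cup((H_i\setminus W_i)\times Z_i),\qquad
 (H_i\times(Z_i^++g_i))\cup(W_i\times Z_i^+)
\]
are good. We argue as in Lemma~\ref{lem:register}. The first set is a
disjoint union of stars, one for each state of address $c_i$. They use
the $x-1$ factors consisting of $H_i$ and the switches with shifts in
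$c_i+Z_i$. The second is a disjoint union of products of two stars, one
product for each state of address $z_1+g_i$. One of the two stars uses $H_i$
and the switch $g_i$, and contributes the small summand $[1,2]^\#$. The
other uses the $x-1$ switches whose shifts are the nonzero elements of
$z_1+Z_i^+$, and is good. This proves the claim.

These $2t$ sets are disjoint. Their union is the proper piece
\[
 (W\times\{z_1,z_2\})\cup\bigcup_i
 H_i\times\bigl(\{c_i\}\cup Z_i\cup(Z_i^++g_i)\bigr).
\]
By (a), $2\cl W+(2x-1)\sum_i\cl{H_i}=0$. Since $x'\mid x$, this is (b).
\end{proof}

Suppose that $c$ switches occur as factors of $\Omega_0$, that $X$ is the
union of $k$ of their joint states, and that $S$ is a proper piece in the
other factors. Applying (b) with $t=1$ to one switch at a time gives
\begin{equation}\label{eq:density}
 \cl{S\times X}=k2^{-c}\cl S,\qquad\text{with length }O(kc\log x).
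\end{equation}
A Hamming ball is much smaller than the sets obtained by freezing
switches. The next proposition gives the same kind of equation for it.

\begin{proposition}\label{prop:ball}
Let $m$ be a power of two with $8\le m\le Y/4$, and let $B$ be the ball of
radius one about the origin of $Q_{m-1}$. There are a cube $\Gamma$ of
dimension $O(Y^2+x)$ and an integer $\lambda$ such that, in
$\Omega=Q_{m-1}\times\Gamma$, the equation
$\cl\Omega=\lambda\cl{B\times\Gamma}$ has length $O(Y^3\log x)$.
\end{proposition}
\begin{proof}
We take $\Omega=\Omega_0\times R$ as above, where $\Omega_0$ is the product
of $Q_m$ and the switches introduced below. There will be $O(m)$ switches
of weight $2$ and a bounded number of weight at most $m+2$. This gives the
stated dimension.

Let $C\subseteq\mathbb F_2^m$ be the extended Hamming code, and let $U$ be a
subset of a coset of $C$. Write $\partial U$ for the set of neighbors of
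$U$ and $e_j$ for the $j$th coordinate vector, and put
\[
 D_j(U)=\partial U\cup\partial(U+e_j).
\]
For a single vertex $u$, the set $D_j(\{u\})$ is the product of an edge in
direction $j$ and a ball in the other coordinates. As $u$ runs through a
coset of $C$, these sets partition $Q_m$. Therefore $D_j(U)$ is a proper
piece, and it is a $((1)\bp[1,m-1])$-piece with classes $\partial U$ and
$\partial(U+e_j)$. The main step is to prove that for all $i,j$,
\begin{equation}\label{eq:turn}
 \cl{D_i(U)}=\cl{D_j(U)},\qquad\text{with length }O(m^2\log x).
\end{equation}
Abbreviate these two sets to $D$ and $D'$.

Put $y=m/2$ and fix $w\in\{y,2y\}$. On separate switches, form the
following sets.
\begin{itemize}
\item A $[y-2,y]$-piece whose classes consist of $k$ and $k+1$ states,
where $k=y/2-1$. To obtain it, take a star in $k$ switches of weight $2$,
which is a $[2,2k]$-piece. Multiply by a switch of weight $2k$ and apply
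Lemma~\ref{lem:identities}(d).
\item If $w=2y$, a star in three switches of weight $y$. This is a
$[y,3y]$-piece with classes of $1$ and $3$ states.
\item Two stars that are a $[1,w+1]^\#$-piece and a $[1,w+2]^\#$-piece,
with classes of $1,w+1$ and of $1,w+2$ states.
\end{itemize}
Let $K$ be the product of these sets. Let $K_0,K_1$ be its classes, and let
$\kappa_0,\kappa_1$ be the proportions of all states that they occupy.
The difference between the classes is multiplicative, and $w$ is a power
of two. Hence
\begin{equation}\label{eq:bias}
 \kappa_0-\kappa_1=\pm2^e(w+1)\quad\text{for some }e\in\mathbb Z.
\end{equation}

Lemma~\ref{lem:identities}(a) gives full copies of $(y-1)$ in
$(1)\bp[y-2,y]$, of $(y)$ in $(y-1)\bp[1,m-1]$, and of $(2y)$ in
$(y)\bp[y,3y]$. Two applications of Lemma~\ref{lem:identities}(c) give a
full copy of $(w+2,1,1)$ in $(w)\bp[1,w+1]^\#\bp[1,w+2]^\#$. It follows
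that $S=D\times K$ and $S'=D'\times K$ are $((w+2)\bp(1)^\#)$-pieces.
Full copies do not change classes, so
\[
 X=(\partial U\times K_0)\cup(\partial(U+e_i)\times K_1),\qquad
 X'=(\partial U\times K_1)\cup(\partial(U+e_j)\times K_0)
\]
are classes of $S$ and $S'$, respectively. They are disjoint, and
\begin{equation}\label{eq:trade}
 X\cup X'=(D'\times K_0)\cup(D\times K_1).
\end{equation}

We next express $X$ and $X'$, with some padding, in terms of classes of
$(1)^\#$-pieces. On $S$, let $\alpha$ and $\beta$ be the parities read from
the summands $(w+2)$ and $(1)^\#$. Then $X$ is a level set of
$\alpha+\beta$. Take three more switches of weight $w+2$, and let
$\chi_1,\chi_2,\chi_3$ be their states of Hamming weight one. For
$a\in\{0,1\}$ and $l\in\{1,2,3\}$, put
\[
 H_a^l=(S\times\chi_l)\cup(\{\alpha=a\}\times0).
\]
This is a star formed from the summand $(w+2)$ of $S$ and the $l$th switch.
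Since $[w+2,2w+4]$ is small, $H_a^l$ is a $(1)^\#$-piece whose classes are
given by $\beta$. For $l\ne l'$, the sets $H_0^l$ and $H_1^{l'}$ partition
the proper piece $S\times\{0,\chi_l,\chi_{l'}\}$. So they are proper, and
\eqref{eq:density} gives
\[
 \cl{H_0^l}+\cl{H_1^{l'}}=\tfrac38\cl S.
\]
This equation also holds for $l=l'$. For example, add the equations for
$(l,l')=(1,2)$ and $(3,1)$ and subtract the one for $(3,2)$.

The set $(S\times\chi_1)\cup(X\times0)$ is the disjoint union of a class of
$H_0^1$ and the opposite class of $H_1^1$. The set
$(S'\times\chi_2)\cup(X'\times0)$ splits in the same way. By
\eqref{eq:trade}, the union $W$ of these two disjoint sets is a proper
piece. Lemma~\ref{lem:halving}(b) and \eqref{eq:density} give two
expressions for its symbol:
\begin{align*}
 8\cl W&=\tfrac32\bigl(\cl S+\cl{S'}\bigr),\\
 8\cl W&=\cl S+\cl{S'}+\kappa_0\cl{D'}+\kappa_1\cl D.
\end{align*}
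We also have $\cl S=(\kappa_0+\kappa_1)\cl D$ and
$\cl{S'}=(\kappa_0+\kappa_1)\cl{D'}$. Subtracting yields
\[
 (\kappa_0-\kappa_1)\bigl(\cl D-\cl{D'}\bigr)=0.
\]
Each of $K_0,K_1$ is a union of at most eight products of at most four
sets, and each such set consists of $O(m)$ states of $O(m)$ switches.
Applying \eqref{eq:density} one factor at a time, we see that the length is
$O(m^2\log x)$. By \eqref{eq:bias}, $\cl D-\cl{D'}$ is annihilated by $w+1$.
We do this for both values of $w$. Since $2(y+1)-(2y+1)=1$, equation
\eqref{eq:turn} follows.

The sets $D_j(U)$ and $D_j(U+e_j)$ are identical. If $u$ has Hamming weight
four, five applications of \eqref{eq:turn} therefore give
$\cl{D_m(U+u)}=\cl{D_m(U)}$. The code $C$ has a basis $u_1,\dots,u_d$ of
words of weight four, with $d<m$. Let $U_k$ be the span of the first $k$
of them. Since $U_{k+1}$ is the disjoint union of $U_k$ and
$U_k+u_{k+1}$, we get $\cl{D_m(U_{k+1})}=2\cl{D_m(U_k)}$. Finally,
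$D_m(U_0)=B\times Q_1$ and $D_m(U_d)=Q_m$. The proposition follows with
$\lambda=2^d$.
\end{proof}

\subsection{From relations to tilings}
A second register lets us use different dissections at different
addresses. It has many more addresses than coordinates, so one register
can serve a long sequence of balls.

\begin{proposition}\label{prop:cover}
Let $n\ge\max(x,Y)$. There is an integer $\theta=O(xY^3\log^2n)$ with the
following property. Let $m_1,\dots,m_t$ be powers of two between $8$ and
$Y/4$, with $t\le n$. Put $V_j=Q_{m_j-1}$, and let $B^j\subseteq V_j$ be
the ball of radius one about the origin. Then there are good sets
$E_j\subseteq V_j\times Q_\theta$ such that the subsets
\[
 B^1\times\dots\times B^{j-1}\times E_j\times V_{j+1}\times\dots\times V_t
 \qquad(1\le j\le t)
\]
of $V_1\times\dots\times V_t\times Q_\theta$ are disjoint and cover every
vertex outside $B^1\times\dots\times B^t\times Q_\theta$.
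\end{proposition}
\begin{proof}
By adding unused coordinates, we can use the same cube $\Gamma$ in
Proposition~\ref{prop:ball} for every $m$. Let $p=O(Y^3\log x)$ bound the
lengths given there. Let $\Delta$ and $2^l$ be the least powers of two that
are at least $(p+3)x$ and $n(p+3)x$, respectively. Identify
$\mathbb F_2^l$ with $\{0,\dots,2^l-1\}$ by binary expansion. Take a
register $R'$ whose shifts are the sums in $\mathbb F_2^l$ of two distinct
integers at distance less than $\Delta$. The quotients of two such integers
on division by $\Delta$ are equal or consecutive, so there are at most
$(l+1)\Delta$ shifts. Thus $Q_\theta=\Gamma\times R'$ has the required
dimension.

Fix $j$, and put $\Omega=V_j\times\Gamma$ and $\Omega'=B^j\times\Gamma$.
Let $I$ be an interval of addresses whose size $\ell\ge(p+2)x$ is divisible
by $x/x'$. We claim that $I$ has a final segment $I'$, of size
$\ell'>\ell-(p+2)x$ divisible by $x/x'$, such that
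\begin{equation}\label{eq:stage}
 (\Omega\times I)\setminus(\Omega'\times I')\quad\text{is good.}
\end{equation}

Let $\pi_0$ be the dissection $\{\Omega',\Omega\setminus\Omega'\}$.
Let $\pi_1,\dots,\pi_p$ be the dissections from
Proposition~\ref{prop:ball}, and regard the relations
$\rho_0,\dots,\rho_p$ of all these dissections as integer vectors.
For suitable integers $c_k$, we have
$\cl\Omega-\lambda\cl{\Omega'}+\sum_{k\ge1}c_k\rho_k\equiv0\pmod{x'}$.
Since $x/x'$ divides $\ell$,
\begin{equation}\label{eq:congruence}
 \ell\cl\Omega-\lambda\ell\cl{\Omega'}+\sum_{k\ge1}\ell c_k\rho_k
 \equiv0\pmod x.
\end{equation}
Choose $\ell'\equiv\lambda\ell\pmod x$ with $(p+1)x\le\ell-\ell'<(p+2)x$.
Assign $\pi_0$ to every address in $I'$. For each $k=0,\dots,p$, assign
$\pi_k$ to fewer than $x$ further addresses of $I$. Choose these numbers so
that, modulo $x$, $\pi_0$ is used $0$ times in all and $\pi_k$ is used
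$\ell c_k$ times for $k\ge1$. Give the other addresses of $I$ the trivial
dissection $\{\Omega\}$.

The good part of a dissection, multiplied by its address, is good. Discard
the piece $\Omega'$ at the addresses in $I'$. By \eqref{eq:congruence},
every piece $S$ now occurs at a number of addresses divisible by $x$.
List these addresses in increasing order, and cut the list into groups $Z$
of size $x$. Only $\Omega\setminus\Omega'$ occurs in $I'$, and it occurs at
every address there. So each group has diameter less than $(p+3)x$, and
$S\times Z$ is good by Lemma~\ref{lem:register}. This proves
\eqref{eq:stage}.

Start with the interval $I_0$ of all addresses and apply the claim for
$j=1,\dots,t$. This gives intervals $I_0\supset I_1\supset\dots\supset I_t$.
The sets
$E_j=(V_j\times\Gamma\times I_{j-1})\setminus(B^j\times\Gamma\times I_j)$
have the stated properties.
\end{proof}

\section{The subexponential bound}\label{sec:all}
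Let $n$ be large, and let $Y$ be the power of two with
$n^{1/27}\le Y<2n^{1/27}$. We first realize the fields $r\pm1$ on a system
in which nearly all of the norm is carried by weights equal to $Y$.

\begin{lemma}\label{lem:target}
There is a system of norm $n$ of the form
\[
 M^*=[1,x_1-1]^\#\bp\dots\bp[1,x_s-1]^\#\bp Q_e\bp(Y)\rep k,
\]
with $2\le x_i\le r+1$ and $s,e=O(Yn^{1/4})$, that has a Boolean function
whose local fields all lie in $\{r-1,r+1\}$.
\end{lemma}
\begin{proof}
To \emph{lower} a weight is to apply \eqref{eq:lower}, or
$(1)\preceq(0)\bp(1)$, and to set the additional summands aside. Write
$n=r^2+1+2\varepsilon a$ with $0\le a\le r$ and $\varepsilon=\pm1$, taking
$\varepsilon=1$ if $a=0$. Choose $j$ with $\sqrt r\le2^j<2\sqrt r$, and let
$u$ be the largest multiple of $2Y$ with $2^ju\le r$. For large $n$ we have
$8Y\le u\le\sqrt r$ and $r-2^ju<4Y\sqrt r$.

Start with $(r)$. If $a\ge2^ju$, lower $r$ repeatedly until it equals $a$.
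Otherwise lower it to $2^ju$ and put $b=\lceil a/u\rceil$. By
\eqref{eq:prescribed},
\[
 (2^ju)\preceq(bu)\bp(u)\rep{(4^j-b^2)},
\]
and we then lower $bu$ to $a$. In both cases we reach a system with a
summand $(a)$ and a Boolean function of constant field $r$. Replace $a$ by
$a+\varepsilon$. As in the proof of Theorem~\ref{thm:exact}, the norm
becomes $n$ and the fields become $r\pm1$.

Lower $a+\varepsilon$ fewer than $2Y$ times to make it a multiple of $2Y$.
All the weights not set aside are now multiples of $2Y$. One of them, say
$2c$, is at least $4Y$, because either a weight $u$ is present or
$a>(2^j-1)u$. Replace it by $(c,c,c,c)$ and lower one copy to $c-Y$.
These weights now have gcd $Y$. After zeros are deleted,
Theorem~\ref{thm:lifting}, scaled by $Y$, replaces them by weights equal to
$Y$. In all, we have lowered a weight $O(Y\sqrt r)$ times.
\end{proof}

A few of the weights $Y$ will take up the small summands produced in
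Section~\ref{sec:tiling}.

\begin{lemma}\label{lem:absorb}
If $J$ is small and $k\ge\nu(J)$, then
$(Y)\rep k\preceq J\bp Q_{kY^2-\nu(J)}$.
\end{lemma}
\begin{proof}
Let $b\le c<Y$ be positive integers of the same parity. By
\eqref{eq:prescribed}, Lemma~\ref{lem:identities}(a) and
Theorem~\ref{thm:lifting}, there are $d,d'\ge1$ with
\[
 (Y)\preceq\bigl(\tfrac{b+c}2\bigr)\bp Q_d
 \preceq[b,c]\bp\bigl(\tfrac{c-b}2\bigr)\bp Q_d\preceq[b,c]\bp Q_{d'}.
\]
Since $[1,5]\preceq(1)\bp[1,2]^\#$, one weight $Y$ also suffices for the
summand $[1,2]^\#$. The system $J$ has at most $\nu(J)$ summands. Apply
$(Y)\preceq Q_{Y^2}$ to the unused weights.
\end{proof}

The other weights $Y$ will be realized on a product of balls with very few
vertices. Define the \emph{cost} of
$Q_d\bp[1,m_1-1]\bp\dots\bp[1,m_t-1]$ to be $d+\sum_j\log_2m_j$.

\begin{lemma}\label{lem:cheap}
For $l\ge0$ and $k\ge2^l$ there is a relation
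\[
 (2^l)\rep k\preceq Q_d\bp[1,m_1-1]\bp\dots\bp[1,m_t-1]
\]
in which the $m_j$ are powers of two with $8\le m_j\le2^{l+1}$, and whose
right side has cost at most $20k(16/5)^l$.
\end{lemma}
\begin{proof}
For $l\le2$ take $t=0$ and $d=4^lk$. Suppose that the lemma holds up to
some $l\ge2$, and put $y=2^l$. Theorem~\ref{thm:lifting} gives
\[
 (y-1+2b,\,y-1)\preceq(y-1+b,\,y-1+b,\,b,\,b).
\]
Start with one weight $2y-1$ and with $y-1$ weights $y-1$. Apply this
relation once with $b=y/2$, twice with $b=y/4$, and so on, ending with
$y/2$ applications with $b=1$. The result consists of $y$ weights $y$ and,
for each $i<l$, of $y/2^i$ weights $2^i$. By
Lemma~\ref{lem:identities}(a), we also have
$(2y)\preceq(2y-1)\bp[1,4y-1]$ and $(y)\preceq(y-1)\bp[1,2y-1]$. Therefore
\begin{equation}\label{eq:counter}
 (2y)\bp(y)\rep{(y-1)}\preceq(y)\rep y\bp N,
\end{equation}
where
\[
 N=[1,4y-1]\bp[1,2y-1]\rep{(y-1)}\bp\bigbp_{i<l}(2^i)\rep{y/2^i}.
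\]

Now let $k\ge2y$ and $k'=k-y/4$. Split $y/4$ of the weights $2y$ into four
weights $y$ each, and apply \eqref{eq:counter} $k'$ times. This gives
\[
 (2y)\rep k\preceq(y)\rep{(k'+y)}\bp N\rep{k'}.
\]
Each weight $2^i$ with $i\le l$ occurs at least $2^i$ times on the right,
so the induction hypothesis applies to it. Since $k'+y\le11k/8$, the total
cost is at most
\[
 20k\Bigl(\frac{16}5\Bigr)^l
 \Bigl(\frac{11}8+\sum_{i\ge1}\Bigl(\frac58\Bigr)^i\Bigr)+k2^l(l+2).
\]
We have $2^l(l+2)\le3(16/5)^l$ and
$\frac{11}8+\frac53+\frac3{20}<\frac{16}5$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Take $M^*$, $s$, $e$ and $k$ from Lemma~\ref{lem:target}. After adding
unused coordinates, a single $\theta=O(Y^3n^{1/2}\log^2n)$ works in
Proposition~\ref{prop:cover} for all of $x_1,\dots,x_s$. Put
$k_2=s(Y+\theta)$ and $k_1=k-k_2$. Since
$n-kY^2=e+2\sum_i(x_i-1)=O(Yn^{3/4})$, we have
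\begin{equation}\label{eq:budget}
 n-k_1Y^2=O(Y^6n^{3/4}\log^2n)=O(n^{0.98}).
\end{equation}
In particular $k_1\ge Y$. Use $(Y)\preceq(Y/8)\rep{64}$ and then
Lemma~\ref{lem:cheap} to obtain
\begin{equation}\label{eq:balls}
 (Y)\rep{k_1}\preceq Q_{d_0}\bp[1,m_1-1]\bp\dots\bp[1,m_t-1],
 \qquad8\le m_j\le Y/4.
\end{equation}
As $\log_2(16/5)<1.68$, the cost satisfies
\begin{equation}\label{eq:cost}
 d_0+\sum_j\log_2m_j=O(nY^{-0.32})=O(n^{0.989}).
\end{equation}
Comparing norms in \eqref{eq:balls} gives
$n-\sum_j(m_j-1)=n-k_1Y^2+d_0\ge k_2Y^2\ge s\theta$. We can therefore write
\[
 Q_n=V_1\times\dots\times V_t\times(Q_\theta)^s\times Q_d,
 \qquad V_j=Q_{m_j-1}.
\]
By \eqref{eq:budget} and \eqref{eq:cost}, $s\theta+d=O(n^{0.989})$.

Apply Proposition~\ref{prop:cover} with $x=x_1$ to $V_1,\dots,V_t$ and the
first factor $Q_\theta$. In its $j$th set the factors $V_{j+1},\dots,V_t$
are unrestricted. Apply the proposition to them, with $x=x_2$ and the
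second factor $Q_\theta$. Continue for $s$ rounds. We obtain disjoint
subsets of $Q_n$, indexed by the sequences $j_1<\dots<j_s$. Each is the
product of $s$ good sets, one for each $x_i$, of a ball or a whole cube in
each remaining $V_j$, and of $Q_d$. Each $V_j$ is a disjoint union of
balls. Hence such a subset is partitioned into supports of copies of
systems
\begin{equation}\label{eq:tile}
 \bigbp_{i\le s}[1,x_i-1]^\#\ \bp
 \bigbp_{j\notin\{j_1,\dots,j_s\}}[1,m_j-1]\ \bp J\bp Q_d,
\end{equation}
where $J$ is small. A copy with nonempty support forces the two norms to
be equal. So \eqref{eq:tile} has norm $n$, and
$\nu(J)\le s(Y+\theta)=k_2$, because each good set lies in a cube of
dimension less than $Y+\theta$.

Every system $M'$ of the form \eqref{eq:tile} satisfies $M^*\preceq M'$.
To see this, apply \eqref{eq:balls} to $k_1$ of the weights $Y$ and
Lemma~\ref{lem:absorb} to the other $k_2$. Then use
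$[1,m_j-1]\preceq Q_{m_j-1}$ for $j\in\{j_1,\dots,j_s\}$. The number of
remaining weights $1$ is $d$, since both norms are $n$. We have thus covered
all our subsets by disjoint copies of $M^*$.

Let $U$ be the set of uncovered vertices. A vertex of $U$ was left
uncovered in one of the $s$ rounds, so its component in $V_j$ lies in the
ball $B^j$ for all but at most $s-1$ indices $j$. Hence
\[
 |U|\le(t+1)^s\,2^{sY}\,2^{s\theta+d}\prod_jm_j=2^{O(n^{0.989})}.
\]
Transfer the Boolean function of Lemma~\ref{lem:target} to each copy of
$M^*$, and give the vertices of $U$ the value $1$. The local field $h$ of
the resulting function on $Q_n$ equals $r\pm1$ except possibly at the
vertices of $U$ and their neighbors. At these at most $(n+1)|U|$ vertices,
$|h-r|\le2n$. By \eqref{eq:defect}, $F_n-L_n\le n^3|U|$, which is at most
$2^{n^{0.99}}$ for large $n$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
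\noindent\textbf{The second-order term.}\enspace
Write $F_n=(n-\sqrt n+C_n/\sqrt n)2^{n-2}$. Wang~\cite{Wang} proved that
$C_n$ is bounded, and left open whether $C_n\le C_2=2-\sqrt2$ for all $n$.
Theorem~\ref{thm:all} and \eqref{eq:parity} give
\[
 C_n=\tfrac12\bigl(1-(\sqrt n-r)^2\bigr)+O(n^{-1/2}).
\]
The limit points of $C_n$ therefore fill the interval $[0,\frac12]$, and
$C_n\le2-\sqrt2$ can fail in at most finitely many dimensions. We have not
examined these.

\smallskip\noindent\textbf{The remaining gap.}\enspace
We do not determine $F_n$ exactly in the dimensions where the parity bound
is strict, and we have not tried to optimize the exponent $0.99$. In square
dimensions other than powers of four, it is known that
$F_n-L_n\ge\sqrt n+1$~\cite[Proposition~5.4]{Wang}. Is $F_n-L_n$ always
bounded by a polynomial in $n$?

\end{document}
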